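\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sol}{\mathcal{S}}

\title{A Short Proof that the Threshold for Random $k$-SAT is $2^k\log 2-O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_k(n,m)$ be the conjunction of $m$ independent, uniformly random $k$-clauses on $n$ variables. Achlioptas and Peres showed that $F_k(n,rn)$ is satisfiable with high probability for $r$ up to $2^k\log 2-O(k)$. We give a short, elementary proof of their theorem, which in fact reaches $r=2^k\log 2-2$ for all large $k$.

The proof starts from a very sparse random 2-CNF formula and turns it into $F_k(n,rn)$ one clause at a time. It needs no weighting of truth assignments, no Laplace method and no sharp threshold theorem.
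\end{abstract}

\section{Introduction}

Fix $n$ Boolean variables. A \emph{random $j$-clause} is the disjunction of $j$ literals, drawn independently and uniformly from all $2n$ literals. The formula $F_k(n,m)$ is the conjunction of $m$ independent random $k$-clauses.\footnote{For $m=O(n)$, the event that no clause repeats a variable and no clause occurs twice has probability bounded away from 0. Conditioning on it transfers our results to the models that forbid such repetitions.} We hold $k$ fixed, let $n\to\infty$, and write w.h.p.\ for ``with probability tending to 1''. Let
\begin{align*}
r_k &= \sup\{r : F_k(n,\lfloor rn\rfloor)\text{ is satisfiable w.h.p.}\},\\
r_k^* &= \inf\{r : F_k(n,\lfloor rn\rfloor)\text{ is unsatisfiable w.h.p.}\}.
\end{align*}
The formula has $2^n(1-2^{-k})^m$ solutions on average, so $r_k\le r_k^*\le 2^k\log 2$. Achlioptas and Peres proved a nearly matching lower bound, and concluded that $r_k=(1-o(1))\,r_k^*$ as $k\to\infty$.

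\begin{theorem}[Achlioptas and Peres \cite{AP}]\label{thm:AP}
For some sequence $\delta_k\to 0$ and every $k\ge 3$,
\[
r_k\ \ge\ 2^k\log 2-(k+1)\frac{\log 2}{2}-1-\delta_k .
\]
\end{theorem}

We obtain this from a stronger statement, in which the term linear in $k$ is absent.

\begin{theorem}\label{thm:main}
Fix $k\ge 2000$. If $m\le (2^k\log 2-2)\,n$, then $F_k(n,m)$ is satisfiable with probability $1-O(1/n)$.
\end{theorem}

Theorem~\ref{thm:AP} follows by taking $\delta_k=0$ for $k\ge 2000$ and $\delta_k=2^k$ for the finitely many smaller $k$, where it then asserts no more than $r_k\ge 0$. (The general argument in \cite{AP} is also one for large $k$. We do not recover the separate numerical bounds given there for small $k$.) Our proof uses only the inequalities of Markov and Chebyshev and Hall's marriage theorem. We have not tried to optimize the constants 2 and 2000.

\subsection{Background}

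The upper bound $2^k\log 2$ is due to Franco and Paull \cite{FP}. Achlioptas and Moore \cite{AM} came within a factor of two of it by applying the second moment method to solutions whose complement is also a solution. The proof of Theorem~\ref{thm:AP} in \cite{AP} applies that method to a weighted and truncated count, designed to favor solutions that satisfy half of all literal occurrences. This restriction is the source of the term linear in $k$.

Coja-Oghlan and Panagiotou removed the linear term \cite{CP1} and then showed that $r_k=2^k\log 2-(1+\log 2)/2+o(1)$ \cite{CP2}. Ding, Sly and Sun \cite{DSS} found the exact threshold for large $k$. So the bound on $r_k$ in Theorem~\ref{thm:main} is known, and our contribution is its proof. Each of these works computes the second moment of a specially built random variable, which gives satisfiability with positive probability, and then calls on Friedgut's sharp threshold theorem \cite{Fri}. Recently Carenini \cite{Car}, and then OpenAI \cite{OAI}, proved that $r_k=r_k^*$ for all $k\ge3$; see Gamarnik \cite{Gam} for an exposition. Those two arguments do not locate the threshold.

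Several ideas below have earlier sources. Our count of pairs of solutions is the unweighted one examined in \cite{AM,AP}. Following the number of solutions as constraints arrive, while showing that the solution set stays well spread, is in the spirit of work on the perceptron by Talagrand \cite{Tal} and Perkins and Xu \cite{PX}, and on graph factors by Johansson, Kahn and Vu \cite{JKV}. Exchanging one independent input at a time is Lindeberg's method, and interpolations of this kind for random formulas appear in \cite{FL,BGT}. Short random clauses are traded for long ones in \cite{Fri} and \cite{OAI}, where the point is that enough long clauses do as much harm as a short one. Our Lemma~\ref{lem:swap} is a comparison in the opposite direction. To our knowledge, that lemma and the resulting reduction to sparse 2-SAT are new.

\medskip
Section~\ref{sec:outline} explains the idea informally. Section~\ref{sec:ground} states three lemmas and deduces Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:pairs}--\ref{sec:start}, and Section~\ref{sec:conc} closes with two questions.

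\section{Outline and heuristics}\label{sec:outline}

\subsection{What the unweighted second moment does give}

The second moment of the number of solutions exceeds the square of the first by an exponential factor \cite{AM,AP}. However, the pairs responsible for this agree on only slightly more than half of the variables. Pairs that agree on noticeably more are exponentially rare, compared with the squared first moment. So as long as the number of solutions is not far below its mean, two typical solutions are nearly uncorrelated. We will call such a solution set \emph{spread}.

Conversely, a new random clause typically removes very nearly a $2^{-k}$ fraction of a spread set, which keeps the number of solutions from falling far below its mean. This suggests an induction on the number of clauses.

\subsection{Paying for dangerous clauses in advance}

The obstacle is that a spread set may still have a small fraction of literals that are almost always false. A clause made of such literals can remove every solution. Its probability is tiny, but we have no bound on it that decays with $n$, and we must add linearly many clauses.

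We get around this by comparison. If $\ell_1\vee\cdots\vee\ell_k$ is dangerous, then $\ell_3,\ldots,\ell_k$ are all usually false, an event of probability at most $8^{-k}$. Even then, the clause does no more harm than $\ell_1\vee\ell_2$, which is a random 2-clause \emph{independent of that event}. So the danger in a $k$-clause is covered by a placeholder that is a random 2-clause with probability $8^{-k}$ and imposes no constraint otherwise.

We therefore begin with $m$ placeholders and replace them by $k$-clauses one at a time. The initial formula is a 2-CNF formula of density below $4^{-k}$, and it is easily seen to have many solutions. At no stage do we need to know how harmful a 2-clause actually is.

\section{Groundwork}\label{sec:ground}

From now on $k\ge 2000$ and $m\le(2^k\log 2-2)n$. Implied constants depend only on $k$. Put
\[
q=2^{-k},\qquad \theta=q^3,\qquad \lambda=(1-q)\,e^{-q^2/20},\qquad \mu_i=2^n(1-q)^i ,
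\]
and note that $qm\le n$. A \emph{placeholder} is a random 2-clause with probability $\theta$, and the constant \textsc{true} otherwise. Let $c_1,\ldots,c_m$ be random $k$-clauses and $d_1,\ldots,d_m$ placeholders, all independent. We write $\Sol(F)\subseteq\{0,1\}^n$ for the set of solutions of $F$.

Two assignments, possibly equal, are \emph{close} if they agree on more than $(1/2+k^{-2})n$ variables. A nonempty set $S\subseteq\{0,1\}^n$ is \emph{spread} if it contains at most $(q/k)|S|^2$ close ordered pairs. Given such an $S$ and a clause $c$, let $v(c)$ be the fraction of $S$ that falsifies $c$. To measure a shortage of solutions we use the nonincreasing function
\[
\psi(x)=\min\{1,1/x\},\qquad \psi(0)=1 .
\]

The first lemma will show that large solution sets are spread. The second performs one exchange, and the third handles the initial formula.

\begin{lemma}\label{lem:pairs}
For $0\le i\le m$, the number $Y_i$ of close ordered pairs in $\Sol(c_1\wedge\cdots\wedge c_i)$ satisfies
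\[
\ex[Y_i]\le n\,e^{-qn/4}\mu_i^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:swap}
Let $S$ be a fixed spread set, $c$ a random $k$-clause and $d$ a placeholder. For every $x>1$,
\[
\ex\,\psi\big(x(1-v(c))/\lambda\big)\ \le\ \ex\,\psi\big(x(1-v(d))\big).
\]
\end{lemma}

\begin{lemma}\label{lem:start}
The formula $d_1\wedge\cdots\wedge d_m$ is satisfiable with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le i\le m$ define
\[
H_i=c_1\wedge\cdots\wedge c_i\wedge d_{i+1}\wedge\cdots\wedge d_m,\qquad
T_i=2^ne^{-qn/20}\lambda^i,\qquad
\Psi_i=\ex\,\psi\big(|\Sol(H_i)|/T_i\big).
\]
Since $q^2i\le qn$, we have $T_i\ge e^{-qn/10}\mu_i$. The formula $H_m$ is $F_k(n,m)$, and it is unsatisfiable with probability at most $\Psi_m$. So it suffices to show that $\Psi_m=O(1/n)$.

We first bound $\Psi_0$. Let $D$ be the number of 2-clauses in $H_0$. They involve at most $2D$ variables, so if $H_0$ is satisfiable then it has at least $2^{n-2D}$ solutions. Also $\ex[4^D]=(1+3\theta)^m\le e^{3q^2n}$. By Lemma~\ref{lem:start},
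\begin{equation}\label{eq:start}
\Psi_0\le \Pr[H_0\text{ is unsatisfiable}]+T_0\,2^{-n}\,\ex[4^D]\le O(1/n)+e^{(3q^2-q/20)n}=O(1/n).
\end{equation}

Next fix $1\le i\le m$, and let $G$ be $H_i$ with $c_i$ deleted. Then $H_{i-1}=G\wedge d_i$ and $H_i=G\wedge c_i$, and $G$ is independent of $(c_i,d_i)$. Condition on $G$, and put $S=\Sol(G)$ and $x=|S|/T_{i-1}$. There are three cases.
\begin{itemize}
\item If $x\le 1$, then $\psi(|\Sol(H_{i-1})|/T_{i-1})=1$, the largest value $\psi$ can take.
\item If $x>1$ and $S$ is spread, then Lemma~\ref{lem:swap} applies, with
\[
|\Sol(H_i)|/T_i=x(1-v(c_i))/\lambda,\qquad |\Sol(H_{i-1})|/T_{i-1}=x(1-v(d_i)).
\]
\item If $x>1$ and $S$ is not spread, then $Y_{i-1}>(q/k)T_{i-1}^2$, because $S\subseteq\Sol(c_1\wedge\cdots\wedge c_{i-1})$.
\end{itemize}
In the first two cases the conditional contribution to $\Psi_i-\Psi_{i-1}$ is at most 0, and in the third it is at most 1. Markov's inequality and Lemma~\ref{lem:pairs} now give
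\[
\Psi_i-\Psi_{i-1}\le\frac{\ex[Y_{i-1}]}{(q/k)\,T_{i-1}^2}\le\frac{kn}{q}\,e^{-qn/4+qn/5}=\frac{kn}{q}\,e^{-qn/20}.
\]
Summing over the $m\le n/q$ values of $i$ and adding \eqref{eq:start} yields $\Psi_m=O(1/n)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pairs}}\label{sec:pairs}

Take two assignments at Hamming distance $yn$ and put $s=(1-y)^k$. A random $k$-clause is falsified by each of them with probability $q$, and by both with probability $qs$. So both satisfy it with probability
\[
1-2q+qs=(1-q)^2+q(s-q)\le(1-q)^2\exp\Big(\frac{qs}{1-q}\Big),
\]
where we used $s-q\le s(1-q)$. Since $2-\log 2>1.3$,
\[
\frac{qi}{1-q}\le\frac{\log 2-2q}{1-q}\,n\le(\log 2-1.3q)\,n .
\]
The number of ordered pairs at distance $yn$ is $2^n\binom{n}{yn}\le 2^ne^{nh(y)}$, where $h(y)=-y\log y-(1-y)\log(1-y)$. Hence these pairs contribute at most $\mu_i^2\exp\big(n[g(y)-1.3q(1-y)^k]\big)$ to $\ex[Y_i]$, where
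\[
g(y)=h(y)-\big(1-(1-y)^k\big)\log 2 .
\]
Close pairs have at most $n$ possible distances, so it remains to prove that
\begin{equation}\label{eq:goal}
g(y)-1.3q(1-y)^k\le -q/4\qquad\text{for } 0\le y\le 1/2-k^{-2}.
\end{equation}
This is clear at $y=0$. For $y>0$, the bounds $h(y)\le y\log(e/y)$ and $(1-y)^k\le 1/(1+ky)$ give
\begin{equation}\label{eq:g}
g(y)\le y\Big(\log\frac ey-\frac{k\log 2}{1+ky}\Big).
\end{equation}
\begin{itemize}
\item If $y\le k^{-3}$, then $k/(1+ky)\ge k-1/k$. With $b=2^{1/k}q$, \eqref{eq:g} gives $g(y)\le y\log(eb/y)\le b$. As $(1-y)^k\ge 1-k^{-2}$, the left side of \eqref{eq:goal} is at most $\big(2^{1/k}-1.3(1-k^{-2})\big)q\le -q/4$.
\item If $k^{-3}\le y\le k^{-1/2}$, then the bracket in \eqref{eq:g} is at most $1+3\log k-(\sqrt k-1)\log 2\le -1$. So $g(y)\le -k^{-3}\le -q/4$.
\item If $k^{-1/2}\le y\le 1/2-k^{-2}$, then $h(y)\le\log 2-2k^{-4}$, because $h''\le-4$. Also $(1-y)^k\le e^{-\sqrt k}\le k^{-4}$. So $g(y)\le -k^{-4}\le -q/4$.\qed
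\end{itemize}

\section{Proof of Lemma~\ref{lem:swap}}\label{sec:swap}

Draw two independent uniform elements of $S$, and let $\alpha$ be the fraction of variables on which they agree. Given the two elements, a random literal is false under the first with probability $1/2$, and under both with probability $\alpha/2$. Since $S$ is spread, a random $j$-clause $c'$ therefore has
\[
\ex[v(c')]=2^{-j},\qquad \ex[v(c')^2]=2^{-j}\,\ex[\alpha^j]\le 2^{-j}\big((1/2+k^{-2})^j+q/k\big).
\]
Take $j=1$ and $j=k$, and use $q\le1/k$ and $(1+2k^{-2})^k\le 1+3/k$. For a random literal $\ell$ and the random $k$-clause $c$ we get
\begin{equation}\label{eq:var}
\var[v(\ell)]\le k^{-2},\qquad \var[v(c)]\le 4q^2/k .
\end{equation}

Write $c=\ell_1\vee\cdots\vee\ell_k$, and let $B$ be the event that $v(\ell_j)>3/4$ for all $3\le j\le k$. By \eqref{eq:var} and Chebyshev's inequality, $\Pr[B]\le(16/k^2)^{k-2}\le\theta$. Now $v(c)\le v(\ell_1\vee\ell_2)$ and $\lambda\le 1$, and $B$ is independent of $(\ell_1,\ell_2)$. Therefore
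\begin{equation}\label{eq:bad}
\ex\big[\psi\big(x(1-v(c))/\lambda\big)\one_B\big]\le\theta\,\ex\,\psi\big(x(1-v(\ell_1\vee\ell_2))\big).
\end{equation}

To handle the complement of $B$, let $u=(v(c)-q)/(1-q)$. Then $\ex[u]=0$, and $\ex[u^2]\le 5q^2/k$ by \eqref{eq:var}. Outside $B$ we have $u\le v(c)\le\min_j v(\ell_j)\le 3/4$, and so
\[
\frac{1-q}{1-v(c)}=\frac1{1-u}=1+u+\frac{u^2}{1-u}\le 1+u+4u^2 .
\]
The last expression is positive for every real $u$. Using $\psi(t)\le 1/t$, we get
\begin{equation}\label{eq:good}
\ex\big[\psi\big(x(1-v(c))/\lambda\big)\one_{B^c}\big]
\le\frac{e^{-q^2/20}}{x}\,\ex[1+u+4u^2]
\le\frac{e^{-q^2/20+20q^2/k}}{x}\le\frac{1-\theta}{x}.
\end{equation}
Since $x>1$, we have $1/x=\psi(x)$. So the right sides of \eqref{eq:bad} and \eqref{eq:good} add up to exactly $\ex\,\psi\big(x(1-v(d))\big)$.\qed

\section{Proof of Lemma~\ref{lem:start}}\label{sec:start}

Much more is known about random 2-SAT \cite{CR}, but at our density a standard matching argument (see \cite{AL}) is enough. Suppose that, for every $t$, any $t$ of the 2-clauses among $d_1,\ldots,d_m$ involve at least $t$ variables. By Hall's theorem we can then choose a different variable from each clause, and set it so as to satisfy that clause.

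Thus, if the formula is unsatisfiable, then for some $s\ge1$ there is a set of $s$ variables that contains all the variables of $s+1$ of the 2-clauses. A placeholder is a 2-clause inside a given set of $s$ variables with probability $\theta s^2/n^2$. Since $m\theta\le q^2n$, the probability of unsatisfiability is at most
\[
\sum_{s\ge1}\binom ns\binom m{s+1}\Big(\frac{\theta s^2}{n^2}\Big)^{s+1}
\le\sum_{s\ge1}\Big(\frac{en}{s}\Big)^s\Big(\frac{eq^2s}{n}\Big)^{s+1}
=\frac{eq^2}{n}\sum_{s\ge1}s\,(e^2q^2)^s=O(1/n).
\]
This proves the lemma.\qed

\section{Conclusions}\label{sec:conc}

We have shown that the unweighted count of pairs of solutions is enough to locate the random $k$-SAT threshold within an additive constant. The tendency of solutions to follow the majority vote did not have to be suppressed, as in \cite{AP}, or computed, as in \cite{CP1}. It is absorbed by the slack $e^{-q^2/20}$ that we allow at each clause. Since $\psi=1$ on $[0,1]$, the proof also shows that with probability $1-O(1/n)$ the number of solutions is at least $\exp(-2^{-k}n/10)$ times its mean.

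Two questions suggest themselves.
\begin{enumerate}
\item Can the exchange be applied to clusters of solutions, to give a short proof of the sharp constant $(1+\log 2)/2$ of \cite{CP2}?
\item Can a better choice of $\psi$ and of the placeholders give competitive bounds for small $k$?
\end{enumerate}

\end{document}
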